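# Tails of invariant measures in Lamperti's problem: a short proof by level crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov, Korshunov and Wachtel found the exact asymptotics of the invariant measure of a recurrent Markov chain with asymptotically zero drift. Their proof passes to a transient chain by a change of measure and develops limit and renewal theorems for that chain. We derive the result directly from the equation $\pi P=\pi$, using only calculus and basic integration theory. One argument covers the power and the Weibull regimes. It needs fewer hypotheses and identifies the constant as the mean drift of the scale function.

## 1. Results

Let $P$ be a Markov kernel on $\mathbb R$ and let $\xi=\xi(x)$ be the jump from $x$. If the state space is a Borel subset of $\mathbb R$, conditions on jumps are required only there. Throughout, $\pi$ is an invariant measure, possibly infinite, such that

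$$\pi(-\infty,x]<\infty\quad\text{and}\quad \pi(x,\infty)>0\qquad\text{for all }x. \tag{1}$$

Given a Borel truncation level $s=s(x)\ge0$ and a locally integrable function $r$ on $[0,\infty)$, put

$$m_k(x)=\mathbb E\{\xi^k;\,|\xi|\le s\},\qquad R(x)=\int_0^x r,\qquad w=e^R,\qquad U(x)=\int_0^x w,$$

with $U(x)=0$ for $x\le0$. Thus $U$ is the scale function of the approximating diffusion. Write

$$\Delta=\Delta(x)=U(x+\xi)-U(x),\qquad u(x)=\mathbb E\Delta(x),\qquad J=\int u\,d\pi .$$

The letter $p$ denotes a nonnegative, nonincreasing function that is integrable at infinity. Limits are taken as $x\to\infty$ unless stated otherwise. The constant $C$ may change from line to line.

**Theorem 1 (drift of order $1/x$).** *Suppose that $s=o(x)$, $m_2\to b\in(0,\infty)$, $xr(x)\to\rho-1$ with $\rho>0$, and $r'=O(x^{-2})$. Suppose also that*

$$m_1+\tfrac12 rm_2=O(p),\qquad \mathbb E\{|\xi|^3;\,|\xi|\le s\}=O(x^2p), \tag{P1}$$

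$$\mathbb P\{|\xi|>s\}=O(p/x),\qquad \mathbb E\{U(\xi);\,\xi>s\}=O(pw), \tag{P2}$$

$$\sup_{x\in\mathbb R}\frac{\mathbb EU(\xi(x))}{1+U(x)}<\infty. \tag{P3}$$

*Then $u\in L^1(\pi)$, $J>0$, and*

$$\pi(x_1,x_2]\sim\frac{2J}{b\rho}\int_{x_1}^{x_2}\frac{y}{U(y)}\,dy$$

*as $x_1,x_2\to\infty$ with $\liminf x_2/x_1>1$.*

**Theorem 2 (drift decaying more slowly than $1/x$).** *Suppose that $r>0$ is nonincreasing, $r'=o(r^2)$, $s=o(1/r)$ and $m_2\to b\in(0,\infty)$. Let $\gamma\ge2$ be an integer with $r^\gamma=O(p)$. If $\gamma\ge3$, assume $r''=O(p)$. Suppose also that*

$$\sum_{j=1}^{\gamma}\frac{m_jr^{j-1}}{j!}=O(p),\qquad \mathbb E\{|\xi|^{\gamma+1};\,|\xi|\le s\}=O(1), \tag{W1}$$

$$\mathbb P\{|\xi|>s\}=O(rp),\qquad \mathbb E\{U(\xi);\,\xi>s\}=O(p), \tag{W2}$$

$$\sup_{x\in\mathbb R}\frac{\mathbb EU(x+\xi(x))}{1+U(x)}<\infty. \tag{W3}$$

*Then $u\in L^1(\pi)$, $J>0$, and for every fixed $h>0$,*

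$$\pi\Big(x,\,x+\frac h{r(x)}\Big]\sim\frac{2J}{b}\,\frac{1-e^{-h}}{r^2(x)U(x)},\qquad \pi(x,\infty)\sim\frac{2J}{b}\,\frac1{r^2(x)U(x)} .$$

### Previous work

Lamperti [9] began the study of these chains. Menshikov and Popov [10] and Aspandiiarov and Iasnogorodski [1] bounded $\pi$ up to an $\varepsilon$ in the exponent. Korshunov [8] used test functions in the equation $\pi P=\pi$ to decide which moments of $\pi$ are finite. Denisov, Korshunov and Wachtel [3] obtained exact power asymptotics for positive recurrent chains, under extra assumptions that include convergence of the third moments of the jumps.

The general results are in their monograph [4]. Its main theorem on the invariant measure, Theorem 8.2, is contained in Theorem 1, with $\rho=1+2\mu/b$ where $xm_1(x)\to-\mu$. Its Theorems 9.1 and 9.2 are contained in Theorem 2.

Theorem 8.2 of [4] assumes that $\limsup X_n=\infty$ a.s. from every initial state, in place of the second half of (1). For $\pi\ne0$ this implies our condition. Indeed, if $\pi(x,\infty)=0$, then by invariance the chain a.s. never exceeds $x$ from $\pi$-almost every state.

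The proof of that theorem has the following ingredients:

- a cycle representation of $\pi$ and a Doob transform by a superharmonic perturbation of $U$ (Chapter 7 and §8.2);
- a transience criterion and down-crossing bounds (§§2.5, 3.5);
- a coupling, and uniform integrability of occupation times (§§4.1–4.3);
- a factorisation lemma for weighted renewal measures (§4.4);
- convergence to a Gamma law and an integral renewal theorem (§§4.5, 4.8).

In the Weibull regime, the last item is replaced by a central limit theorem and another renewal theorem (§§5.6–5.7). The paper [5] gives a martingale proof of renewal theorems for transient chains, under a domination assumption. Applying it to $\pi$ still requires the change of measure. I know of no earlier proof that avoids this passage to a transient chain.

### What is new

The proof below uses none of these ingredients and quotes no theorem about Markov chains. Invariance gives an exact formula for the mean overshoot across a level. A single inequality then shows that this overshoot has a finite, positive limit, and averaging over the level gives the asymptotics of $\pi$.

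Recurrence is not assumed, and $p$ need not be differentiable. In Theorem 1, $r$ need not be monotone. The constant is expressed through the one-step drift $u$, whereas in [4] it involves an expectation over infinite trajectories of the transformed chain. Other results of [4], such as those on intervals of fixed length or on the law of $X_n$, are not considered here.

Identity (5) below is a discrete form of Tanaka's formula, and (9) plays the role of the occupation times formula [11, Chapter VI]. Balancing level crossings is a classical device in queueing theory [2], and a related crossing functional appears in [6]. Test functions built from the scale function are used in [4, 5]. The form of $J$ resembles Goldie's constant [7].

## 2. A general statement

Call a jump $x\to y$ *small* if $|y-x|\le s(x)$, and *large* otherwise. Call $[x-s(x),x+s(x)]$ the *window* of $x$. The indicator that the jump crosses the level $z$ is

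$$\chi_z(x,y)=\mathbf 1\{\min(x,y)\le z<\max(x,y)\}.$$

For Borel $f\ge0$ define

$$Af(x)=\int_{|y-x|\le s(x)}P(x,dy)\int|y-z|\,\chi_z(x,y)f(z)\,dz .$$

Since $\int|y-z|\chi_z(x,y)\,dz=(y-x)^2/2$, this is a local averaging operator:

$$Af(x)\ \text{ is the integral of } f \text{ against a measure of mass } \tfrac12m_2(x) \text{ on the window of } x. \tag{2}$$

We measure the failure of $U$ to be harmonic by

$$D(x)=\big|\mathbb E\{\Delta;\,|\xi|\le s\}\big|+\mathbb E\{|\Delta|;\,|\xi|>s\},$$

so that $|u|\le D$.

**Theorem 3.** *Assume (1) and the following conditions.*

**(H1)** *$m_2\to b\in(0,\infty)$. Also $s=o(\lambda)$ and $r=O(1/\lambda)$ for a function $\lambda$ which, for large $x$, is $1$-Lipschitz and satisfies $0<\lambda(x)\le x$.*

**(H2)** *$\int_{(-\infty,a]}\mathbb E|\Delta(x)|\,\pi(dx)<\infty$ for every $a$.*

**(H3)** *There is a Lebesgue integrable $\varphi\ge0$ such that $D(x)\le w(x)A\varphi(x)$ for large $x$.*

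*Then $u\in L^1(\pi)$ and $J>0$. For every $\delta>0$,*

$$\pi(x_1,x_2]\sim\frac{2J}{b}\int_{x_1}^{x_2}\frac{dz}{w(z)}$$

*as $x_1\to\infty$, uniformly in $x_2\ge x_1+\delta\lambda(x_1)$.*

Given (H1), condition (H3) holds whenever $D=O(pw)$. Indeed, for large $x$ we have $p(z/2)\ge p(x)$ on the window of $x$. By (2) we may therefore take $\varphi(z)=Cp(z/2)$ for large $z$, and $\varphi=0$ elsewhere.

## 3. Proof of Theorem 3

The hypotheses involve $s$ only at large arguments. We may therefore assume that $s(x)=0$ for $x\le x_0$ and $s(x)\le x/2$ for $x>x_0$, for some $x_0>0$. Adding $e^{-|z|}$ to $\varphi$, we may assume $\varphi>0$.

Let $Q(dx,dy)=\pi(dx)P(x,dy)$. Both marginals of $Q$ equal $\pi$. Define the overshoot across $z$, measured in the scale $U$, and its integral:

$$k_z(x,y)=|U(y)-U(z)|\,\chi_z(x,y),\qquad \ell(z)=\iint k_z\,dQ .$$

For large $x$ we have $\lambda\ge\lambda(x)/2$ within distance $\lambda(x)/2$ of $x$. Hence

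$$|R(z)-R(x)|\le C\,\frac{|z-x|}{\lambda(x)}\qquad\text{if } |z-x|\le\lambda(x)/2 . \tag{3}$$

In particular, $w(z)/w(x)\to1$ uniformly over the window of $x$. So, uniformly over small jumps $x\to y$ and levels $z$ that they cross,

$$k_z(x,y)=(1+o(1))\,w(x)\,|y-z|=(1+o(1))\,w(z)\,|y-z| . \tag{4}$$

Here $x/2\le z\le3x/2$, so the limits $x\to\infty$ and $z\to\infty$ are equivalent.

### Step 1. The crossing identity

Fix $z$ and let $f(x)=(U(z)-U(x))^+$. Checking the four positions of $x$ and $y$ relative to $z$ gives

$$k_z(x,y)=f(y)-f(x)+\mathbf 1\{x\le z\}\,\big(U(y)-U(x)\big).$$

The function $f$ is bounded and vanishes on $(z,\infty)$, so it is $\pi$-integrable by (1). By invariance, $f(y)-f(x)$ has $Q$-integral zero. The last term is $Q$-integrable by (H2). Therefore $\ell(z)$ is finite and

$$\ell(z)=\int_{(-\infty,z]}u\,d\pi . \tag{5}$$

### Step 2. The overshoot has a finite, positive limit

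Choose $a>x_0$ so large that $\int_{a/2}^\infty\varphi\le1/6$ and that, for all $x>a$:

- $D(x)\le w(x)A\varphi(x)$ and $m_2(x)>0$;
- $w(x)|y-z|\chi_z(x,y)\le2k_z(x,y)$ for all small jumps $x\to y$ and all $z$.

The last requirement can be met by (4). For $c>a$ put

$$M_c=\int_{(a,c]}w\,A\varphi\,d\pi .$$

This is finite because $A\varphi(x)\le s(x)\int\varphi$. Since $|u|\le D$, identity (5) gives

$$\ell(z)\le\ell(a)+M_c\qquad(a\le z\le c). \tag{6}$$

Let $z^*$ be the point of $[a,c]$ nearest to $z$. A jump that starts in $(a,c]$ and crosses $z$ also crosses $z^*$, and overshoots $z^*$ by at least as much. That is, $k_z(x,y)\le k_{z^*}(x,y)$ for $x\in(a,c]$. Small jumps from $(a,c]$ cross only levels above $a/2$. Tonelli's theorem and (6) now give

$$M_c\le2\int_{a/2}^\infty\varphi(z)\Big(\iint_{a<x\le c}k_z\,dQ\Big)dz\le2\int_{a/2}^\infty\varphi(z)\,\ell(z^*)\,dz\le\frac{\ell(a)+M_c}{3}.$$

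Hence $M_c\le\ell(a)/2$ for every $c$, and so

$$\int_{(a,\infty)}D\,d\pi\ \le\ M:=\int_{(a,\infty)}w\,A\varphi\,d\pi\ \le\ \frac{\ell(a)}2 . \tag{7}$$

By (7) and (H2), $u\in L^1(\pi)$. Moreover $M>0$, because $A\varphi>0$ above $a$ and $\pi(a,\infty)>0$. Thus (5) and (7) yield

$$\lim_{z\to\infty}\ell(z)=J\ \ge\ \ell(a)-M\ \ge\ M\ >\ 0 .$$

### Step 3. Large jumps are negligible

We have $k_z(x,y)\le|U(y)-U(x)|$. By (H2) and (7), this bound is $Q$-integrable over the set of large jumps. For fixed $x,y$ we have $k_z(x,y)=0$ once $z$ is large. By dominated convergence, large jumps contribute $o(1)$ to $\ell(z)$.

The contribution of small jumps therefore tends to $J$. By (4),

$$g(z):=\iint_{|y-x|\le s(x)}|y-z|\,\chi_z(x,y)\,dQ\ \sim\ \frac{J}{w(z)}\qquad(z\to\infty). \tag{8}$$

By Tonelli's theorem, for every Borel $f\ge0$,

$$\int Af\,d\pi=\int f(z)g(z)\,dz . \tag{9}$$

So a local average of $\pi$ has density $g\sim J/w$. It remains to remove the averaging.

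### Step 4. Intervals

We may assume $\delta\le1$. Let $I=(x_1,x_2]$ with $x_2-x_1\ge\delta\lambda(x_1)$. Fix $\varepsilon\in(0,1/2)$ and put

$$B=B_1\cup B_2,\qquad B_i=\{z:|z-x_i|\le\varepsilon\lambda(x_i)\}.$$

For large $x$ we have $s(x)\le\varepsilon\lambda(x)$, and both functions $x\pm\varepsilon\lambda(x)$ are increasing. Hence, once $x_1$ is large, the window of a point of $I$ lies in $I\cup B$, and the window of a point outside $I$ misses $I\setminus B$. By (2),

$$A\mathbf 1_{I\setminus B}\ \le\ \tfrac12m_2\mathbf 1_I\ \le\ A\mathbf 1_{I\cup B}.$$

Integrate against $\pi$ and use (8) and (9). With $\nu(dz)=dz/w(z)$ we get, as $x_1\to\infty$ and uniformly in $x_2$,

$$(J+o(1))\,\nu(I\setminus B)\ \le\ \big(\tfrac b2+o(1)\big)\,\pi(I)\ \le\ (J+o(1))\,\nu(I\cup B). \tag{10}$$

Finally,

$$\lambda(x_2)\le\lambda(x_1)+(x_2-x_1)\le2(x_2-x_1)/\delta .$$

So for $i=1,2$ the set $I$ contains an interval of length $\delta\lambda(x_i)/2$ with endpoint $x_i$. By (3), $w$ is within a constant factor of $w(x_i)$ on that interval and on $B_i$. Therefore $\nu(B)\le C(\varepsilon/\delta)\,\nu(I)$, with $C$ independent of $\varepsilon$, $x_1$ and $x_2$.

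Divide (10) by $\nu(I)$, let $x_1\to\infty$, and then let $\varepsilon\to0$. This proves Theorem 3. ∎

## 4. Proof of Theorem 1

Condition (H1) holds with $\lambda(x)=x$.

Since $xr(x)\to\rho-1$, we have $xw(x)\to\infty$, $(xw)'\sim\rho w$ and $w(2x)/w(x)\to2^{\rho-1}$. By l'Hôpital's rule,

$$U(x)\sim xw(x)/\rho . \tag{11}$$

It follows that $U(2v)\le C(1+U(v))$ for all real $v$. As $U(x+\xi)\le U(2\max(x,\xi))$, we obtain

$$|\Delta|\le C\big(1+U(x)+U(\xi)\big).$$

By (P3), $\mathbb E|\Delta|$ is therefore bounded on each half-line $(-\infty,a]$, which gives (H2). By (P2) and (11), the same bound gives

$$\mathbb E\{|\Delta|;\,|\xi|>s\}\le C(1+U(x))\,\mathbb P\{|\xi|>s\}+C\,\mathbb E\{U(\xi);\,\xi>s\}=O(pw).$$

On the window of $x$ we have $U'''=(r'+r^2)w=O(w(x)/x^2)$. Taylor's formula and (P1) give

$$\mathbb E\{\Delta;\,|\xi|\le s\}=w\big(m_1+\tfrac12rm_2\big)+O(w/x^2)\,\mathbb E\{|\xi|^3;\,|\xi|\le s\}=O(pw).$$

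Thus $D=O(pw)$, so (H3) holds and Theorem 3 applies. By (11), $1/w(y)\sim y/(\rho U(y))$, which gives the stated formula. ∎

**Remark.** Conditions (H2) and (H3) do not involve $\lambda$. So the conclusion of Theorem 1 also holds on shorter intervals, namely whenever $x_2-x_1\ge\lambda(x_1)$ for a positive $1$-Lipschitz function $\lambda\le x$ with $s=o(\lambda)$.

## 5. Proof of Theorem 2

Take $\lambda=1/r$. Then $\lambda'\to0$, so $\lambda=o(x)$ and (H1) holds. Condition (H2) follows from (W3) and (1).

Since $xr(x)\to\infty$, the function $w$ grows faster than every power of $x$. Also $(\lambda w)'\sim w$ and $(\lambda/w)'\sim-1/w$. By l'Hôpital's rule,

$$U\sim\frac wr,\qquad T(x):=\int_x^\infty\frac{dz}{w(z)}\sim\frac{\lambda(x)}{w(x)}\sim\frac1{r^2(x)U(x)} . \tag{12}$$

We now verify (H3).

*Large jumps.* Since $r$ is nonincreasing, $R(x+t)\le R(x)+R(t)$ for $x,t\ge0$. Hence $U(x+t)-U(x)\le w(x)U(t)$. By (W2) and (12),

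$$\mathbb E\{|\Delta|;\,|\xi|>s\}\le U(x)\,\mathbb P\{\xi<-s\}+w(x)\,\mathbb E\{U(\xi);\,\xi>s\}=O(pw).$$

*Small jumps.* Put $q(x)=p(x/2)$. Let $\kappa=0$ if $\gamma=2$ and $\kappa=1$ if $\gamma\ge3$, so that $3+\kappa\le\gamma+1$. For large $x$ and $|t|\le s(x)$,

$$|r'(x+t)-r'(x)|\le Cq(x)|t|^\kappa . \tag{13}$$

For $\gamma=2$ this holds because $r'=o(r^2)=O(p)$. For $\gamma\ge3$ it holds because $r''=O(p)$.

For the same $t$ we have $r(x)t=o(1)$ and $R(x+t)-R(x)=o(1)$. Also, for some $\theta\in[0,1]$,

$$R(x+t)-R(x)=r(x)t+\tfrac12t^2r'(x+\theta t).$$

Therefore, with $r$, $r'$ and $q$ evaluated at $x$,

$$\frac{w(x+t)}{w(x)}=\sum_{j=0}^{\gamma-1}\frac{(rt)^j}{j!}+O\big(r^\gamma|t|^\gamma+|r'|\,t^2+q\,|t|^{2+\kappa}\big).$$

Integrate over $t$ from $0$ to $\xi$ and take the expectation on $\{|\xi|\le s\}$. By (W1), the sum contributes $O(p)$, and the truncated absolute moments up to order $\gamma+1$ are bounded. Combining this with the estimate for large jumps gives

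$$D=O\big((q+|r'|)\,w\big).$$

*Choice of $\varphi$.* Let $\varphi_0(z)=p(z/4)+|r'(z)|$ for large $z$, and $\varphi_0=0$ elsewhere. This function is integrable, because $r$ is positive and nonincreasing. By (2) and (13), for large $x$,

$$A\varphi_0\ge\tfrac12m_2\,q\qquad\text{and}\qquad A\varphi_0\ge\tfrac12m_2\,|r'|-Cq .$$

Hence $q+|r'|=O(A\varphi_0)$, and (H3) holds with $\varphi=C\varphi_0$.

*Conclusion.* Let $x_h=x+h\lambda(x)$. Since $\lambda'\to0$, we have $\lambda(z)\sim\lambda(x)$ uniformly for $z\in[x,x_h]$. Thus $R(x_h)-R(x)\to h$, and $T(x_h)\sim e^{-h}T(x)$ by (12). Theorem 3 gives

$$\pi(x,x_h]\sim\frac{2J}b\,(1-e^{-h})\,T(x).$$

Because Theorem 3 is uniform in $x_2$, we may also let $x_2\to\infty$ and obtain $\pi(x,\infty)\sim(2J/b)\,T(x)$. Both assertions now follow from (12). ∎

## References

1. S. Aspandiiarov and R. Iasnogorodski, Asymptotic behaviour of stationary distributions for countable Markov chains, with some applications, *Bernoulli* 5 (1999), 535–569.
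2. P. H. Brill and M. J. M. Posner, Level crossings in point processes applied to queues: single-server case, *Oper. Res.* 25 (1977), 662–674.
3. D. Denisov, D. Korshunov and V. Wachtel, Potential analysis for positive recurrent Markov chains with asymptotically zero drift: power-type asymptotics, *Stochastic Process. Appl.* 123 (2013), 3027–3051. Preprint: arXiv:1208.3066.
4. D. Denisov, D. Korshunov and V. Wachtel, *At the Edge of Criticality: Markov Chains with Asymptotically Zero Drift*, arXiv:1612.01592. Numbering follows the text dated August 2023. Book edition: *Markov Chains with Asymptotically Zero Drift: Lamperti's Problem*, Cambridge University Press, 2025.
5. D. Denisov, D. Korshunov and V. Wachtel, Renewal theory for transient Markov chains with asymptotically zero drift, *Trans. Amer. Math. Soc.* 373 (2020), 7253–7286.
6. B. Deroin, V. Kleptsyn, A. Navas and K. Parwani, Symmetric random walks on $\mathrm{Homeo}^+(\mathbb R)$, *Ann. Probab.* 41 (2013), 2066–2089.
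7. C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, *Ann. Appl. Probab.* 1 (1991), 126–166.
8. D. A. Korshunov, Moments for stationary Markov chains with asymptotically zero drift, *Siberian Math. J.* 52 (2011), 655–664.
9. J. Lamperti, Criteria for the recurrence or transience of stochastic process. I, *J. Math. Anal. Appl.* 1 (1960), 314–330.
10. M. V. Menshikov and S. Yu. Popov, Exact power estimates for countable Markov chains, *Markov Process. Related Fields* 1 (1995), 57–78.
11. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
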